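# On Generic Collapse in Newton-Cartan Cosmology

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study the exact perturbation equations of spatially compact Newton-Cartan cosmology for irrotational dust, without symmetry or smallness assumptions. Suppose that the linear growing mode of the background is unbounded, as in the Einstein-de Sitter and Einstein universes. We show that each initial density then admits at most one initial velocity for which the solution stays regular forever. For nearly homogeneous densities there is exactly one. These exceptional solutions become homogeneous in the mean at the rate of the linear decaying mode. All other data, which include an open and dense set, lead to infinite density in finite time. If the growing mode is bounded, the background is nonlinearly stable.

## 1 Introduction

Linear perturbation theory shows that the density contrast of dust grows in an Einstein-de Sitter universe. One usually concludes that almost every inhomogeneous model must collapse somewhere. The linear equations cannot establish this, since they fail long before any collapse and say nothing about large initial perturbations. In this article we prove the statement for the exact equations.

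The Newton-Cartan theory is a natural setting, because it allows the spatial sections to be flat tori. Rüede and Straumann [1] gave the exact perturbation equations in this framework, recovered the linear growth law, and characterized the Einstein universe as the only static dust solution. Brauer, Rendall and Reula [2] had shown that the models with $\Lambda>0$ which expand without bound are nonlinearly stable. For $\Lambda=0$ they found plane symmetric solutions which start near homogeneity and become singular.

In one space dimension much more is known. Engelberg, Liu and Tadmor [3] found the exact threshold for breakdown on a static background. Choi, Kim, Koo and Tadmor [4] observed that, for a density contrast with vanishing integral, global regularity then fixes the velocity gradient in terms of the density. Both results rely on closed ordinary differential equations along the flow lines. In three dimensions the tidal field prevents such a closure.

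There are, however, sufficient conditions for collapse in three dimensions, due to Bertschinger and Jain [5], Chae and Tadmor [6], and Cheng and Tadmor [7]. They test the initial data at a single point and leave open sets of data undecided (see Section 5.4). We also mention the work of Rampf and Frisch [8] on nearly plane flows, and that of Liu [9] on nonlinear Jeans instability for special solutions with pressure.

We shall show that the rigidity found in [4] holds for irrotational dust in three dimensions, for data of any size, and on every background with an unbounded growing mode: **a solution without future singularity is determined by its initial density alone.** Collapse is therefore generic. The condition on the background is necessary as well as sufficient. To our knowledge, neither this rigidity nor the genericity of collapse was previously known without symmetry.

The proof combines two known tools. One is the Raychaudhuri equation, as in [5–7]. The other is the monotonicity identity of Lasry and Lions [10] from the theory of mean field games. It expresses the convexity of the gravitational action, which Brenier et al. [11] and Loeper [12] used to reconstruct a flow from its densities at *two* times. Loeper also obtained density bounds at intermediate times. Our main observation is that the mere absence of singularities supplies a second boundary condition at $t=\infty$, with enough decay for the identity to be applied.

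Sections 2 and 3 describe the equations and the way in which solutions can end. Section 4 contains the estimates, and Section 5 the main theorem.

## 2 Compact cosmologies and their linear modes

Let $\Sigma$ be a flat three-torus. We write $\langle\cdot\rangle$ for the average over $\Sigma$ and $\|\cdot\|_p$ for the corresponding $L^p$ norms. As in the perturbation theory of [1], the Galilei metric is given by $\tau=dt$ and $h_{ij}=a^2(t)\delta_{ij}$, and the Newtonian connection is described by a closed two-form $\kappa$. Matter is dust with density $\rho>0$ and four-velocity $u=\partial_t+u^i\partial_i$. We assume that it is **irrotational**:

$$a^2u_{[i,j]}-\kappa_{ij}=0,\qquad u_i:=\delta_{ij}u^j. \tag{2.1}$$

The field equation $R_{0i}=0$ and $d\kappa=0$ make $\kappa_{ij}$ harmonic, hence constant on $\Sigma$. Averaging (2.1) gives $\kappa_{ij}=0$. After a time dependent translation we have $\langle u^i\rangle=0$, and thus $u^i=a^{-2}S_{,i}$ with $\langle S\rangle=0$.

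Put $\rho=\langle\rho\rangle n$ and $n=1+D$. Mass conservation and the average of the equation for $R_{00}$ give

$$\mu:=4\pi G\langle\rho\rangle a^3=\text{const},\qquad \ddot a=-\frac{\mu}{3a^2}+\frac{\Lambda}{3}a. \tag{2.2}$$

The rest of that equation, together with $d\kappa=0$, gives $2\kappa_{0j}=(\mu/a)\phi_{,j}$ with $\Delta\phi=D$. A spatially constant term in $\kappa_{0j}$ is excluded by averaging the Euler equation.

We consider backgrounds which exist for all $t\ge t_0$, and introduce

$$s=\int_{t_0}^t\frac{dt'}{a^2}\in[0,s_\infty),\qquad q=\mu a,\qquad v=\nabla S.$$

Here $s_\infty\le\infty$ corresponds to $t=\infty$. The exact perturbation equations become

$$\partial_sn+\operatorname{div}(nv)=0,\qquad \partial_sv+v\cdot\nabla v=-q\nabla\phi,\qquad \Delta\phi=D. \tag{2.3}$$

Except where a background is named, we use only that $q$ is smooth and positive on $[0,s_\infty)$. The results therefore also cover expansion laws driven by additional homogeneous sources.

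A prime will denote $d/ds$, taken along the flow lines when it acts on a field. Linearization of (2.3) gives $D''=qD$. We define the **growing mode** $g$ by

$$g''=qg,\qquad g(0)=g'(0)=1.$$

Then $g\ge1+s$, and for $0<b\le s_\infty$ a second solution is

$$f_b(s)=g(s)\int_s^b\frac{dr}{g(r)^2}.$$

We call $f:=f_{s_\infty}$ the **decaying mode**. Since $g'$ is strictly increasing, we have for $s<b$

$$f_b'=g'\int_s^b\frac{dr}{g^2}-\frac1g<-\frac1{g(b)}\le0,\qquad g'f_b+g|f_b'|=1. \tag{2.4}$$

For $b=s_\infty$, $g(b)$ is understood as a limit. Both $f_b$ and $|f_b'|$ are decreasing.

The integral equation $g=1+s+\int_0^s(s-r)qg\,dr$ and Gronwall's inequality show that $g$ is bounded if and only if

$$s_\infty<\infty\quad\text{and}\quad\int_0^{s_\infty}(s_\infty-s)\,q\,ds<\infty. \tag{2.5}$$

By the energy integral of (2.2), the backgrounds with an infinite future are of three kinds.

1. For $\Lambda=0$ there is the **Einstein-de Sitter universe** $a\propto t^{2/3}$. Here $g\asymp t^{2/3}$ and $f\asymp t^{-1}$, where $\asymp$ means comparable up to constant factors.
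2. For $\Lambda>0$ there are the static **Einstein universe** and the models asymptotic to it. Here $s_\infty=\infty$, so $g$ is unbounded. In the static case $g\asymp e^{\sqrt\Lambda t}$ and $f\asymp e^{-\sqrt\Lambda t}$.
3. In all remaining models $a\ge ct$ for large $t$, with $c>0$. Then (2.5) holds and $g$ is bounded.

## 3 The initial value problem

Let $\mathcal X$ be the set of smooth data $(D_0,S_0)$ with vanishing averages and $n_0=1+D_0>0$. We give it the topology of the norm $\|D_0\|_{H^3}+\|\nabla S_0\|_{H^4}$. A **bounded family** is a subset of $\mathcal X$ on which this norm and $1/\min n_0$ are bounded.

Local existence and uniqueness for (2.3) are standard (see [2], Section 3, including the remarks on dust). The evolution preserves $n>0$, $\operatorname{curl}v=0$ and $\langle v\rangle=0$. For $k\ge3$ the Moser inequalities give the usual energy estimates for $N_k=\|D\|_{H^k}$ and $U_k=\|v\|_{H^{k+1}}$:

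$$
\begin{aligned}
N_k'&\le C_k\big(\|\nabla v\|_\infty N_k+\|n\|_\infty U_k\big),\\
U_k'&\le C_k\big(\|\nabla v\|_\infty U_k+qN_k\big).
\end{aligned} \tag{3.1}
$$

Thus there is a maximal smooth solution on an interval $[0,s_*)$. If $s_*<s_\infty$, then $\|n\|_\infty+\|\nabla v\|_\infty$ is unbounded. Let $T$ be the value of $t$ corresponding to $s_*$. We call the solution and its data **complete** if $T=\infty$.

The matrix $B=\nabla^2S$ is symmetric. With $\vartheta=\operatorname{tr}B=\Delta S$, equations (2.3) imply

$$n'=-\vartheta n,\qquad B'+B^2=-q\nabla^2\phi. \tag{3.2}$$

The trace of the second equation is the Raychaudhuri equation. It gives

$$\vartheta'\le-\tfrac13\vartheta^2-q(n-1). \tag{3.3}$$

We first show that an incomplete solution always ends in a curvature singularity.

**Proposition 1.** *If $T<\infty$, then $\max_\Sigma\rho\to\infty$ as $t\to T$. The same holds for $\operatorname{Ric}(u,u)=4\pi G\rho-\Lambda$.*

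**Proof:** By (3.3), $\vartheta$ is bounded above on $[0,s_*)$. Hence $n(s)\ge c\,n(r)$ along each flow line for $r\le s$, with a uniform $c>0$. In particular $n$ has a positive lower bound, and $\max n$ either tends to infinity or stays bounded. Suppose that it stays bounded.

Put $K(s)=1+\sup_{r\le s}\|\nabla^2\phi(r)\|_\infty$. Since $B^2\ge0$, integration of (3.2) bounds the eigenvalues $\lambda_i$ of $B$ from above by $CK$. Therefore

$$|B|\le\sum_i|\lambda_i|=2\sum_i\max(\lambda_i,0)-\vartheta\le CK-\vartheta.$$

Now $-\vartheta=(\log n)'$, and $\log n$ is bounded. Along every flow line we thus have

$$\int_r^s|B|\le C+C\int_r^sK. \tag{3.4}$$

Spatial differentiation of (3.2) shows that $Z=|\nabla n|+|\nabla B|$ satisfies

$$Z'\le C(1+|B|)Z+C|\nabla^3\phi|.$$

We integrate this along the flow using (3.4), and take $L^4$ norms. The Jacobian $n_0/n$ of the flow is bounded above and below, and $\|\nabla^3\phi\|_4\le C\|\nabla n\|_4$. With $A(s)=C\int_0^sK$ we obtain

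$$e^{-A(s)}\|Z(s)\|_4\le C+C\int_0^se^{-A(r)}\|Z(r)\|_4\,dr.$$

Hence $\|Z\|_4\le Ce^A$.

We conclude as in the argument of Beale, Kato and Majda [13], using the standard logarithmic estimate

$$\|\nabla^2\phi\|_\infty\le C(1+\|D\|_\infty)\log(e+\|\nabla D\|_4).$$

It gives $K\le C+C\int_0^sK$, so $K$ and $\|Z\|_4$ are bounded. Since $\langle B\rangle=0$, also $\|B\|_\infty\le C\|\nabla B\|_4$ is bounded. This contradicts the maximality of $s_*$. ∎

## 4 Irrotational dust flows

We now prepare the main theorem with two lemmas. The first shows that a solution which survives for a long time must be nearly homogeneous in the mean at intermediate times, however large its data are.

**Lemma 1.** *Let a solution exist on $[0,b]$, $b<s_\infty$, with $n_0\le R$ and $\Delta S_0\le R$ for some $R\ge3$. Put*

$$\varepsilon(s)=\frac{f_b(s)}{f_b(0)}+\frac{g(s)}{g(b)}.$$

*At all times $s$ with $g(s)\le\frac12R^{-1/3}g(b)$ we have*

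$$n\le8R,\qquad \max D+\|D\|_1\le C\varepsilon, \tag{4.1}$$

$$\|\Delta S\|_\infty\le\frac{R}{gf_b},\qquad \|\Delta S\|_1\le\frac{C\varepsilon}{gf_b}, \tag{4.2}$$

*where $C$ depends only on $R$.*

**Proof:** Along a flow line let $\zeta=n^{-1/3}$, so that $\zeta'/\zeta=\vartheta/3$. From (3.3) and the inequality $2\zeta+\zeta^{-2}\ge3$ we get

$$\zeta''\le\frac q3(\zeta-\zeta^{-2})\le q(\zeta-1).$$

The nonlinear quantity $z=1-n^{-1/3}$ is therefore a subsolution of the *linear* perturbation equation:

$$z''\ge qz,\qquad z<1. \tag{4.3}$$

Put $\gamma=1/g(b)$. The Wronskian $f_bz'-f_b'z$ has derivative $f_b(z''-qz)\ge0$, and its value at $b$ is $\gamma z(b)<\gamma$. Hence

$$f_bz'-f_b'z\le\gamma\qquad\text{on }[0,b]. \tag{4.4}$$

By (2.4), this says that $(z-\gamma g)/f_b$ is nonincreasing. Consequently

$$z\le(1-R^{-1/3})\frac{f_b}{f_b(0)}+\gamma g.$$

At the times considered this gives $z\le\varepsilon$ and $z\le1-\frac12R^{-1/3}$. The latter bound means $n\le8R$. Where $D>0$ we have $\zeta<1$, and so

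$$D=nz(1+\zeta+\zeta^2)\le24R\varepsilon.$$

At this point the compactness of space enters. Since $\langle D\rangle=0$, we have $\|D\|_1\le2\max D$, and (4.1) follows.

For an upper bound on $\vartheta$, note that $\vartheta'\le q-\vartheta^2/3$. Because $R\ge3$, the function $P=Rg'/g$ satisfies $P'\ge q-P^2/3$, and $P(0)=R$. By comparison and (2.4),

$$\vartheta\le\frac{Rg'}g\le\frac R{gf_b}.$$

For a lower bound we rewrite (4.4) as

$$\tfrac13f_b\vartheta\ge|f_b'|(n^{1/3}-1)-\gamma n^{1/3}. \tag{4.5}$$

Since $\gamma\le|f_b'|\le1/g$, this implies $\vartheta\ge-3/(gf_b)$. The first part of (4.2) is proved.

Finally, $\langle\vartheta\rangle=0$, so $\|\vartheta\|_1$ is twice the average of the negative part of $\vartheta$. With $|n^{1/3}-1|\le|D|$, inequality (4.5) yields

$$\|\vartheta\|_1\le\frac6{f_b}\Big(|f_b'|\,\|D\|_1+2R^{1/3}\gamma\Big). \tag{4.6}$$

The second part of (4.2) now follows from (4.1), $|f_b'|\le1/g$ and $\gamma\le\varepsilon/g$. ∎

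The second lemma is the Lasry-Lions identity [10] for our system. Given two solutions on the same background, we denote differences by a hat, as in $\hat D=D_1-D_2$.

**Lemma 2.** *The function $I=\langle\hat D\hat S\rangle$ satisfies*

$$I'=\Big\langle\frac{n_1+n_2}2|\hat v|^2\Big\rangle+q\big\langle|\nabla\hat\phi|^2\big\rangle\ge0. \tag{4.7}$$

**Proof:** For each solution, $\partial_sS+\frac12|v|^2+q\phi$ is constant on $\Sigma$. Since $\langle\hat D\rangle=0$, integration by parts gives

$$I'=\big\langle(n_1v_1-n_2v_2)\cdot\hat v\big\rangle-\tfrac12\big\langle\hat D\,(v_1+v_2)\cdot\hat v\big\rangle-q\langle\hat D\hat\phi\rangle.$$

Now insert $n_1v_1-n_2v_2=\frac12\hat D(v_1+v_2)+\frac12(n_1+n_2)\hat v$ and $\hat D=\Delta\hat\phi$. ∎

The two terms in (4.7) have the same sign because gravity is attractive.

Suppose that both solutions satisfy the hypotheses of Lemma 1. Then $\hat D$ and $gf_b\Delta\hat S$ are bounded by $C$ in $L^\infty$ and by $C\varepsilon$ in $L^1$. They are therefore bounded by $C\varepsilon^{5/6}$ in $L^{6/5}$. The Sobolev inequality $\|\hat S\|_6\le C\|\Delta\hat S\|_{6/5}$ gives our basic estimate

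$$|I|\le\|\hat D\|_{6/5}\|\hat S\|_6\le\frac{C\varepsilon^{5/3}}{gf_b}. \tag{4.8}$$

## 5 Cosmologies without future singularities

**Theorem 1.** *Suppose that the growing mode $g$ is unbounded.*

*(i) Every complete solution satisfies*

$$\max D+\|D\|_1\le Cf,\qquad \|\Delta S\|_1\le C|f'|,$$

*with $C$ uniform on bounded families of data.*

*(ii) For each $D_0$ there is at most one $S_0$ such that $(D_0,S_0)$ is complete. Any two complete data in a bounded family satisfy*

$$\|\nabla\hat S_0\|_2\le C\|\hat D_0\|_{H^{-1}}. \tag{5.1}$$

*(iii) The data for which $\max\rho\to\infty$ in finite time contain an open and dense subset of $\mathcal X$. This also holds in the $C^\infty$ topology.*

*(iv) Let two data in a bounded family have the same density, and let $\eta=\|\nabla\hat S_0\|_2>0$. On the Einstein-de Sitter background*

$$\min(T_1,T_2)\le C\eta^{-15/4},$$

*and on the Einstein background $\min(T_1,T_2)\le C(1+|\log\eta|)$.*

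*(v) If $\|D_0\|_{H^2}$ is sufficiently small, there is exactly one $S_0$ such that $(D_0,S_0)$ is complete.*

Smallness is assumed only in (v). Part (i) says, for example, that every complete solution on the Einstein-de Sitter background has $\max D+\langle|D|\rangle=O(1/t)$.

### 5.1 Rigidity and generic collapse

**Proof of (i):** Fix $s$ and let $b\to s_\infty$ in (4.1) and (4.6). Then $\gamma\to0$, $f_b\to f$, $f_b'\to f'$ and $\varepsilon\to f/f(0)$. The restriction on $s$ in Lemma 1 is eventually satisfied, and both estimates follow. ∎

For the next three parts we relate $I$ to the initial data. Fix a bounded family. By (3.1) and (3.2) there is $s_1>0$ such that all its solutions exist on $[0,s_1]$ and satisfy $\|\nabla v\|_\infty\le C$ and $n\ge1/C$ there. The difference of two velocities obeys

$$\partial_s\hat v+v_1\cdot\nabla\hat v+\hat v\cdot\nabla v_2=-q\nabla\hat\phi.$$

The $L^2$ estimate for this equation, read backwards in time, gives for $0\le r\le s_1$

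$$\|\hat v(0)\|_2\le C\|\hat v(r)\|_2+C\int_0^{s_1}\|\nabla\hat\phi\|_2\,ds.$$

We square, average over $r$, and apply Lemma 2. For every $s\ge s_1$ at which both solutions exist,

$$\|\hat v(0)\|_2^2\le C\big(I(s_1)-I(0)\big)\le C\big(I(s)-I(0)\big).$$

Moreover $|I(0)|\le C\|\hat D_0\|_{H^{-1}}\|\hat v(0)\|_2$. Young's inequality and (4.8) now give

$$\|\nabla\hat S_0\|_2^2\le C\|\hat D_0\|_{H^{-1}}^2+\frac{C\,\varepsilon(s)^{5/3}}{g(s)f_b(s)}. \tag{5.2}$$

This holds whenever both solutions exist on $[0,b]$, $s\ge s_1$, and $g(s)\le\frac12R^{-1/3}g(b)$. The constants $R$ and $C$ depend only on the family and the background.

**Proof of (ii):** For complete solutions let $b\to s_\infty$ in (5.2). The last term tends to a constant multiple of $f(s)^{2/3}/g(s)$. This tends to zero as $s\to s_\infty$, because $f$ is bounded and $g\to\infty$. We obtain (5.1). Any two data form a bounded family, so uniqueness follows. ∎

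**Proof of (iii):** Let $\mathcal K$ be the closure in $\mathcal X$ of the set of complete data. Convergent sequences in $\mathcal X$ are bounded families, so we may pass to the limit in (5.1). Hence $\mathcal K$ also contains at most one point with a given density.

For smooth $\psi\ne0$ with $\langle\psi\rangle=0$, the line $\lambda\mapsto(D_0,S_0+\lambda\psi)$ therefore meets $\mathcal K$ at most once. Thus $\mathcal X\setminus\mathcal K$ is open and dense in both topologies. Proposition 1 applies to each of its points. ∎

**Proof of (iv):** Let $T=\min(T_1,T_2)$, which is finite by (ii). Since $\eta$ is bounded on the family, we may assume that $T$ is large. Choose $b$ to correspond to $t=T/2$.

On the Einstein-de Sitter background let $s$ correspond to $t=T^{2/5}$. Then

$$g\asymp T^{4/15},\qquad f_b\asymp T^{-2/5},\qquad \varepsilon\asymp T^{-2/5}.$$

Inequality (5.2) gives $\eta^2\le CT^{-8/15}$, as required.

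On the Einstein background take $s=b/2$. Then $gf_b\asymp1$ and $\varepsilon\le Ce^{-cT}$ for some $c>0$, and (5.2) gives the logarithmic bound. ∎

### 5.2 Construction of the exceptional solutions

For part (v) we use the Lagrangian form of the equations, which is polynomial in the displacement [14, 15]. We solve it with a decay condition at $s_\infty$, as in the usual construction of a stable manifold.

**Proof of (v):** For a time dependent periodic vector field $w$ put

$$\xi=\int_0^sw\,dr,\qquad X=x+\xi,\qquad F=\nabla X,\qquad J=\det F.$$

In this proof primes are taken at fixed label $x$. We have

$$J'=\operatorname{cof}F:\nabla w,\qquad J''=\operatorname{cof}F:\nabla w'+Q,$$

where $Q=\partial_\lambda^2\det(F+\lambda\nabla w)|_{\lambda=0}$. Define

$$E=\Big(-D_0+\int_0^{s_\infty}fQ\,dr\Big)\frac f{f(0)}-f\int_0^sgQ\,dr-g\int_s^{s_\infty}fQ\,dr. \tag{5.3}$$

By (2.4), $E''=qE+Q$ and $E(0)=-D_0$. We shall solve

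$$\Phi(w,D_0):=\Big(\operatorname{cof}F:\nabla w-E',\ \ \sum_k\nabla w_k\times\nabla X_k\Big)=0. \tag{5.4}$$

Let $V_1$ be the space of $H^3$ vector fields with zero average. Let $V_2$ consist of pairs of a function and a divergence-free vector field, both in $H^2$ with zero average. Then $(\operatorname{div},\operatorname{curl}):V_1\to V_2$ is an isomorphism. Denote by $\mathcal C(V_i)$ the Banach space of continuous maps $[0,s_\infty)\to V_i$ with finite norm

$$\|w\|_*=\sup_s\frac{\|w(s)\|_{V_i}}{|f'(s)|}.$$

For $w\in\mathcal C(V_1)$ we have $\|\xi\|_{H^3}\le f(0)\|w\|_*$. Since $H^2(\Sigma)$ is an algebra,

$$\|Q\|_{H^2}\le C(1+\|w\|_*)\|w\|_*^2\,|f'|^2.$$

From (2.4) and the monotonicity of $f$ and $|f'|$ we get

$$\int_0^sg|f'|^2\,dr\le f(0),\qquad g'(s)\int_s^{s_\infty}f|f'|^2\,dr\le f(0)|f'(s)|.$$

Thus the integrals in (5.3) converge, and $\|E'\|_{H^2}/|f'|$ is bounded.

Next, $\langle\det(1+\nabla\chi)\rangle=1$ for every periodic vector field $\chi$. Hence $\operatorname{cof}F:\nabla w$, $Q$ and $E'$ have zero average. The second component of $\Phi$ equals $\operatorname{curl}(F^{\mathsf T}w)$. It follows that $\Phi$ is a continuous polynomial map into $\mathcal C(V_2)$, defined for $w\in\mathcal C(V_1)$ and $D_0\in H^2$ with zero average.

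At the origin $\Phi$ vanishes, and its derivative with respect to $w$ is $(\operatorname{div},\operatorname{curl})$. For small $D_0$ the implicit function theorem gives a locally unique solution $w$ of (5.4). It depends smoothly on $D_0$, and $\|w\|_*\le C\|D_0\|_{H^2}$. In particular $\nabla\xi$ is uniformly small, so each $X(s,\cdot)$ is a diffeomorphism of $\Sigma$.

To see that $w$ is smooth, write (5.4) as $L_\xi w=(E',0)$. The operator $L_\xi:V_1\to V_2$ is polynomial in $\xi$ and invertible for small $\xi$. Both $\xi$ and $E'$ have one more derivative in $s$ than $w$, so $w$ is smooth in $s$ by induction. By local uniqueness, the solution map commutes with translations. For smooth $D_0$, the translate $D_0(\cdot+y)\in H^2$ depends smoothly on $y$, and hence so does the translate of $w$. The same induction with $y$ as a parameter shows that $w$ is smooth in $(s,x)$.

It remains to recover (2.3). Define

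$$n\circ X=n_0/J,\qquad v\circ X=w,\qquad \alpha\circ X=w'.$$

The continuity equation holds, and $\alpha=\partial_sv+v\cdot\nabla v$. The second component of (5.4) says that $\sum_kdw_k\wedge dX_k=0$, that is, $\operatorname{curl}v=0$. Its $s$-derivative says that $\operatorname{curl}\alpha=0$. The first component gives $J'=E'$, and hence $J-n_0=E$. Therefore

$$J\,(\operatorname{div}\alpha)\circ X=J''-Q=q(J-n_0),$$

which means $\operatorname{div}\alpha=-qD$.

It follows that $\alpha+q\nabla\phi$ is constant in space. After a time dependent translation we have $\langle v\rangle=0$, so $v$ is a gradient. Then $\langle\alpha\rangle=0$, and the constant vanishes. We have obtained a complete solution with initial density $n_0$. It is unique by (ii). ∎

### 5.3 Stable backgrounds

The hypothesis of Theorem 1 cannot be weakened. For $\Lambda>0$ the following fact is due to Brauer, Rendall and Reula [2]. We include a short version of the energy argument which covers every bounded growing mode.

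**Proposition 2.** *If $g$ is bounded, all data in a neighbourhood of $(0,0)$ in $\mathcal X$ are complete, and their density contrast stays uniformly small.*

**Proof:** Put $Y(s)=N_3(0)+U_3(0)+\int_0^sU_3\,dr$. As long as $Y\le1$, the estimates (3.1), Sobolev embedding and Gronwall's inequality give

$$N_3\le CY,\qquad U_3\le CY(0)+C\int_0^sqY\,dr.$$

Integrating the second inequality and using $s_\infty<\infty$, we find

$$Y(s)\le CY(0)+C\int_0^s(s_\infty-r)\,qY\,dr.$$

By (2.5), $Y\le CY(0)$. For small $Y(0)$ the condition $Y\le1$ therefore persists. Then $N_3$ and $U_3$ cannot diverge before $s_\infty$, and the solution is complete. ∎

Collapse is thus generic **if and only if** the linear growing mode is unbounded.

### 5.4 The Einstein universe and other examples

In [1] the Einstein universe is singled out by requiring that the vorticity, and the Lie derivatives of the expansion and strain, vanish. For compact sections with a fixed metric, the conditions on the Lie derivatives can be replaced by the absence of singularities.

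**Proposition 3.** *If $a$ is constant, the only irrotational dust solution which is regular for all $t\in\mathbb R$ has $v=0$ and $\rho=\Lambda/4\pi G$.*

**Proof:** Here $q$ is constant. The maximum principle for (4.3) on $[-b,b]$ gives

$$z(s)\le\frac{\cosh(\sqrt q\,s)}{\cosh(\sqrt q\,b)}.$$

Letting $b\to\infty$, we find $D\le0$, and hence $D=0$. The continuity equation gives $\Delta S=0$, and (2.2) gives the value of $\rho$. ∎

We close this section with three examples.

*Plane solutions.* Let $D_0$ be of any size and depend only on $x^1$. Put $\Delta\phi_0=D_0$ and $\beta=f/f(0)$. The Zel'dovich solution [16]

$$X=x+(1-\beta)\nabla\phi_0,\qquad D\circ X=\frac{\beta D_0}{1+(1-\beta)D_0}$$

is complete. By Theorem 1, every other irrotational initial velocity, whether plane symmetric or not, makes this density collapse. Since $\|D\|_1=\beta\|D_0\|_1$, the density decay rate in (i) is optimal.

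*Data which pass the pointwise test.* Let $H=\dot a/a$, so that the full expansion is $\theta=3H+a^{-2}\Delta S$. On the Einstein-de Sitter background, comparison with the spherical model [5] predicts collapse if

$$\theta<\sqrt{24\pi G\rho}=3H\sqrt n$$

at some point of the initial slice. For any nonconstant $n_0$ we have $\langle\sqrt{n_0}\rangle<1$. The choice

$$a^{-2}\Delta S_0=3H\big(\sqrt{n_0}-\langle\sqrt{n_0}\rangle\big)$$

then makes $\theta>3H\sqrt{n_0}$ everywhere. For each inhomogeneous density there is thus an open set of velocities for which every fluid element initially expands faster than its escape rate. By Theorem 1, all of them, with at most one exception, nevertheless lead to collapse.

*Vorticity.* The assumption (2.1) is essential. On a cubic torus, $n=1$ and $v=(0,\psi(x^1),0)$ solve (2.3) for every periodic $\psi$, so uniqueness fails. For constant $q$ there are also stationary rotating columns

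$$v=\omega(r)(-x^2,x^1,0),\qquad D=\frac1{qr}\frac{d}{dr}\big(r^2\omega^2\big).$$

Here $r$ is the distance from the $x^3$-axis, and $\omega$ is smooth, even, small and supported near $r=0$. These solutions are regular for all times and never become homogeneous.

## 6 Concluding remarks

For irrotational dust with isotropic background expansion, the linear growth equation decides whether collapse is generic in the exact theory. The link is inequality (4.3), which holds at any amplitude. On a compact slice it forces every complete solution towards homogeneity, and the convexity of the action then leaves at most one such solution for each density.

Some questions remain open. We have shown that the exceptional velocity exists for nearly homogeneous and for plane densities, but we do not know whether it exists for every smooth positive density. Theorem 1(i) controls overdensities uniformly and underdensities only in the mean, so it does not exclude deep voids of shrinking comoving volume. We also do not claim that the exponent $15/4$ in (iv) is optimal.

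Pressure can change the picture. Bernhardt, Fajman and Wyatt [17] have recently proved that a family of relativistic solutions asymptotic to the Einstein-de Sitter universe is nonlinearly stable for polytropic fluids of index greater than three. For dust, the Raychaudhuri equation has the same form in general relativity as here. There, however, the volume of space is not fixed by a background equation, and we know of no counterpart to Lemma 2. It would be interesting to learn whether collapse is generic in that theory as well.
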